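# A short proof that the mixture CUSUM test is optimal for moving anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rovatsos, Moustakides and Veeravalli proved that a mixture CUSUM test is exactly minimax for detecting an anomaly that moves through a homogeneous sensor network. Their proof rests on an optimal stopping theorem of Moustakides. We give a short, self-contained proof in which optimal stopping theory is replaced by a counting identity and a contraction. The classical optimality of CUSUM is not assumed: it is the one-sensor case. We also give a direct proof of their asymptotic theorem for heterogeneous networks and, under their moment condition, improve its error from $o(\log\gamma)$ to $O(1)$.

## 1. Setting and results

There are $L$ sensors. Sensor $i$ has a pre-change density $g_i$ and an anomalous density $f_i$, which define different laws. Fix $1\le m\le L$. For each $m$-element set $A$ of sensors, put
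$$
g(x)=\prod_i g_i(x_i),\qquad p_A(x)=\prod_{i\in A}f_i(x_i)\prod_{i\notin A}g_i(x_i).
$$
A *path* is a deterministic sequence $S=(S_1,S_2,\dots)$ of such sets. Under $\mathsf P_\nu^S$ the observations $X_1,X_2,\dots$ are independent, and $X_k$ has density $g$ for $k\le\nu$ and $p_{S_k}$ for $k>\nu$. The plain symbols $\mathsf P,\mathsf E$ refer to the case of no change.

Let $\mathcal F_k=\sigma(X_1,\dots,X_k)$. The worst-path delay of a stopping time $\tau\ge1$ is
$$
J(\tau)=\sup_S\ \sup_{\nu\ge0}\ \operatorname{ess\,sup}\ \mathsf E_\nu^S\big[(\tau-\nu)^+\mid\mathcal F_\nu\big].
$$
Since $\{\tau>\nu\}\in\mathcal F_\nu$, this is the quantity $\mathrm{WADD}(\tau)$ of [1]. Clearly $J(\tau\wedge n)\le J(\tau)$. The problem is to minimize $J(\tau)$ subject to $\mathsf E\tau\ge\gamma$.

Given a probability vector $\alpha=(\alpha_A)$, let
$$
p=\sum_A\alpha_Ap_A,\qquad \ell=p/g,\qquad \ell_k=\ell(X_k).
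$$
The *mixture CUSUM test* with threshold $b\in\mathbb R$ is
$$
T=\inf\{k\ge1:W_k\ge e^b\},\qquad W_0=0,\quad V_k=\max(W_k,1),\quad W_{k+1}=V_k\ell_{k+1}.
$$
We set $\ell=\infty$ where $g=0$. Such an observation has $\mathsf P$-probability zero and makes the test stop at once.

Write $\bar{\mathsf P}_\nu$ for the law of independent observations with density $g$ up to time $\nu$ and density $p$ afterwards. Put
$$
D=\bar{\mathsf E}_0T,\qquad \rho=\mathsf E\sqrt{\ell_1}=\int\sqrt{pg}.
$$
The $i$th marginal of $p$ is $a_if_i+(1-a_i)g_i$, where $a_i=\sum_{A\ni i}\alpha_A$, and some $a_i$ is positive. So $p$ and $g$ define different laws, and Cauchy–Schwarz gives $\rho<1$.

The main theorem is the following. Its two parts are Theorems 1 and 2 of [1].

**Theorem 1 (exact optimality).** *Suppose that $\mathsf ET=\gamma<\infty$.*

*(a) For any network and any $\alpha$, every stopping time with $\mathsf E\tau\ge\gamma$ satisfies $J(\tau)\ge D$.*

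*(b) If all sensors have the same pair $(g_i,f_i)$ and $\alpha$ is uniform, then $J(T)=D$. Hence*
$$
J(T)=\min\{J(\tau):\mathsf E\tau\ge\gamma\}.
$$

No moment, non-atomicity or absolute continuity assumption is needed.

The next theorem covers Theorems 3–5 of [1]. We write $\mathrm{KL}$ for Kullback–Leibler divergence and $\mathsf E_A$ for expectation under $p_A$.

**Theorem 2 (heterogeneous networks).** *Suppose that $\mathrm{KL}(f_i\|g_i)<\infty$ for all $i$. Let $\alpha$ minimize $\mathrm{KL}(p\|g)$, let $I$ be the minimum, and take $b=\log\gamma>0$.*

*(a) $\mathsf ET\ge\gamma$.*

*(b) Every stopping time with $\mathsf E\tau\ge\gamma$ satisfies $I\,J(\tau)\ge\log\gamma+\log(1-\rho)-1$.*

*(c) As $\gamma\to\infty$, we have $J(T)\sim\inf_{\mathsf E\tau\ge\gamma}J(\tau)\sim(\log\gamma)/I$.*

*(d) If also $\max_A\mathsf E_A(\log\ell)^2<\infty$, then $J(T)$ and the infimum are both $(\log\gamma)/I+O(1)$.*

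Finiteness of the divergences is used tacitly in [1], where $\mathrm{KL}(p\|g)$ is treated as a finite differentiable function of $\alpha$. The remark at the end shows that it cannot be omitted.

## 2. Previous proofs and what is new

Page [2] introduced CUSUM, and Lorden [3] proved it asymptotically optimal for a single known post-change law. Moustakides [4] proved exact optimality in two steps.

1. He bounded the delay of any rule below by a ratio of two expected sums.
2. He showed that, among rules with a given mean, CUSUM maximizes $\mathsf E\sum_{k<\tau}\phi(W_k)$ for continuous nonincreasing $\phi$.

The second step is the hard one. It uses a Lagrange multiplier and the theory of optimal stopping for Markov chains. Ritov [5] gave another proof of exact optimality, by showing that CUSUM solves a suitably constructed Bayes problem.

For moving anomalies, Rovatsos, Moustakides and Veeravalli [1] redo the first step by optimizing over one coordinate of the path at a time. They cite the second step, and they treat symmetry by backward induction. Sun, Zou, Zhang and Li [6] prove exact optimality in a related model with anonymous sensors, also by appealing to the classical theory. In the heterogeneous case, [1] combines the lower bounds of [3, 7] with a case analysis of the optimal weights and a blocking argument.

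Every proof of exact optimality in discrete time that I know of, once its citations are unfolded, solves an auxiliary optimal stopping or Bayes problem. The contributions here are as follows.

- **An elementary proof of the hard step.** Lemma 2 compares two distribution functions directly. There is no value function or multiplier, and no optimal rule has to be shown to exist or to have threshold form. This also simplifies the proof of the classical theorem.
- **A direct treatment of the path.** The optimization over paths becomes the expansion of a product. The backward induction becomes the observation that $\ell$ has the same law under every $p_A$.
- **A shorter and stronger heterogeneous argument.** The lower bound is non-asymptotic. First-order optimality no longer needs the second-moment condition of [1]. Under that condition, the test is optimal up to an additive constant.

Lemma 1 is Moustakides' first step, adapted to paths. Equation (4) is Lindley's equation [8] with a source term. Inequality (6) is Csiszár's inequality for information projections [9]. Theorem 2(d) uses an overshoot bound in the spirit of Lorden [10]. All of these are proved below.

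## 3. Proof of Theorem 1

Sums over $k<\tau$ start at $k=0$.

Let $T_\nu$ be the number of observations that the test uses when started afresh on $X_{\nu+1},X_{\nu+2},\dots$. The recursion for $W$ is monotone and $V_\nu\ge1=V_0$. Therefore
$$
(T-\nu)^+\le T_\nu,\qquad\text{with equality on }\{T>\nu,\ W_\nu\le1\}. \tag{1}
$$
Since $T_\nu$ is independent of $\mathcal F_\nu$, and a shifted path is again a path, it follows that
$$
J(T)=\sup_S\mathsf E_0^ST. \tag{2}
$$
In the same way, $D$ is the worst-case delay of $T$ in the mixture model, which is written $\overline{\mathrm{WADD}}_\alpha(T)$ in [1].

**Lemma 1.** *For every stopping time $\tau$,*
$$
\mathsf E\sum_{k<\tau}V_k\ \le\ J(\tau)\,\mathsf E\sum_{k<\tau}(1-W_k)^+ .
$$
*For $\tau=T$, equality holds with $D$ in place of $J(\tau)$.*

*Proof.* We have $V_0=(1-W_0)^+$ and $V_k=V_{k-1}\ell_k+(1-W_k)^+$. Iterating gives
$$
V_k=\sum_{\nu=0}^k(1-W_\nu)^+\,\ell_{\nu+1}\cdots\ell_k .
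$$
Sum over $k<\tau$, exchange the nonnegative sums, and change measure:
$$
\begin{aligned}
\mathsf E\sum_{k<\tau}V_k
&=\mathsf E\sum_{\nu<\tau}(1-W_\nu)^+\sum_{k\ge\nu}\mathsf E\big[\ell_{\nu+1}\cdots\ell_k\mathbf 1_{\{\tau>k\}}\mid\mathcal F_\nu\big]\\
&\le\mathsf E\sum_{\nu<\tau}(1-W_\nu)^+\;\bar{\mathsf E}_\nu\big[(\tau-\nu)^+\mid\mathcal F_\nu\big].
\end{aligned}\tag{3}
$$
The change of measure misses only those outcomes in $\{\tau>k\}$ for which one of $\ell_{\nu+1},\dots,\ell_k$ is infinite. For $\tau=T$ there are none, so (3) is an equality. By (1), its last conditional expectation then equals $D$ whenever $\nu<T$ and $W_\nu<1$. This proves the second claim.

For general $\tau$ and $n>\nu$, expand the product $\prod_{k=\nu+1}^n\sum_A\alpha_Ap_A(x_k)$. This writes $\bar{\mathsf E}_\nu[(\tau\wedge n-\nu)^+\mid\mathcal F_\nu]$ as a finite convex combination of terms $\mathsf E_\nu^S[(\tau\wedge n-\nu)^+\mid\mathcal F_\nu]$, each at most $J(\tau)$ almost surely. Letting $n\to\infty$ bounds the last conditional expectation in (3) by $J(\tau)$. ∎

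If $\mathsf E\tau<\infty$, define
$$
F_\tau(x)=\frac1{\mathsf E\tau}\,\mathsf E\sum_{k<\tau}\mathbf 1_{\{W_k\le x\}} .
$$
This is the distribution function of a probability law on $[0,\infty)$. It gives the proportion of time before the alarm that $W$ spends in $[0,x]$.

**Lemma 2.** *If $\mathsf ET\le\mathsf E\tau<\infty$, then $F_\tau\le F_T$.*

*Proof.* Fix $0<x<\infty$. Count the visits of $W_0,\dots,W_\tau$ to $[0,x]$ in two ways:
$$
\sum_{k<\tau}\mathbf 1_{\{W_k\le x\}}+\mathbf 1_{\{W_\tau\le x\}}=1+\sum_{k<\tau}\mathbf 1_{\{W_{k+1}\le x\}} .
$$
Now $W_{k+1}\le x$ exactly when $\ell_{k+1}\le x$ and $W_k\le x/\ell_{k+1}$, where $x/0=\infty$. Also, $\ell_{k+1}$ is independent of $\mathcal F_k$. Taking expectations and dividing by $\mathsf E\tau$ gives
$$
F_\tau(x)=\frac{\mathsf P(W_\tau>x)}{\mathsf E\tau}+\mathsf E\big[F_\tau(x/\ell_1)\,\mathbf 1_{\{\ell_1\le x\}}\big]. \tag{4}
$$
The same identity holds for $T$.

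Let $\Delta=(F_\tau-F_T)^+$. On $[e^b,\infty]$ we have $F_T=1$, so $\Delta=0$ there. For $x<e^b$, the first term on the right of (4) equals $1/\mathsf ET$ for $T$, and is at most $1/\mathsf ET$ for $\tau$. Subtracting the two identities, we conclude that
$$
\Delta(x)\le\mathsf E\,\Delta(x/\ell_1)\qquad\text{for all }0<x<\infty .
$$
Put $M=\sup_{0<x<\infty}\sqrt x\,\Delta(x)$, so that $M\le e^{b/2}$. Then $\sqrt x\,\Delta(x/\ell_1)\le M\sqrt{\ell_1}$, and the last display gives $M\le\rho M$. Since $\rho<1$, we get $M=0$. The case $x=0$ follows by right-continuity. ∎

**Proof of Theorem 1(a).** We may assume that $J(\tau)<\infty$. We may also assume that $\mathsf E\tau<\infty$, since otherwise we can replace $\tau$ by $\tau\wedge n$ with $n$ so large that $\mathsf E(\tau\wedge n)\ge\gamma$.

The function $\phi(w)=J(\tau)(1-w)^+-\max(w,1)$ is nonincreasing, and Lemma 2 says that the law $F_\tau$ is stochastically larger than the law $F_T$. Using Lemma 1 at the two ends,
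$$
0\ \le\ \int\phi\,dF_\tau\ \le\ \int\phi\,dF_T\ =\ \big(J(\tau)-D\big)\int(1-w)^+\,dF_T(w).
$$
The last integral is at least $1/\gamma$, because $W_0=0$. Hence $J(\tau)\ge D$. ∎

**Proof of Theorem 1(b).** Here $\ell(x)$ is a symmetric function of $x_1,\dots,x_L$, and any two densities $p_A$ differ by a permutation of coordinates. So $\ell$ has the same law under every $p_A$, and therefore also under $p$.

Thus the sequence $(\ell_k)$ has the same law under every $\mathsf P_0^S$ as under $\bar{\mathsf P}_0$. Since $T$ is a function of this sequence, $\mathsf E_0^ST=D$ for every $S$. By (2), $J(T)=D$. ∎

This completes the proof of the main theorem. The case $L=m=1$ is the classical optimality of CUSUM.

## 4. Proof of Theorem 2

Put $r_A=p_A/g$ and $h(w)=w\log w$, with $h(0)=0$. Inside $\mathsf E$, the functions $\ell$ and $r_A$ are evaluated at $X_1$.

By hypothesis, $\mathsf Er_A=1$ and $\mathsf Eh(r_A)=\sum_{i\in A}\mathrm{KL}(f_i\|g_i)<\infty$. Since $-1/e\le h(\ell)\le\max_Ah(r_A)$, dominated convergence shows that $\mathrm{KL}(p\|g)=\mathsf Eh(\ell)$ is finite and continuous in $\alpha$. So a minimizer exists. Also $I>0$, because $p$ and $g$ define different laws.

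### Parts (a) and (b)

Let $\sigma\ge1$ be a bounded stopping time, and put
$$
B=\mathsf E\sum_{k<\sigma}(1-W_k)^+,\qquad\text{so that}\quad 1\le B\le\mathsf E\sigma .
$$
For $0\le w\le1$ we have $1-\sqrt w\le1-w$ and $-h(w)\le1-w$. Together with $W_{k+1}=V_k\ell_{k+1}$, this gives
$$
\begin{aligned}
\mathsf E[W_{k+1}\mid\mathcal F_k]-W_k&=(1-W_k)^+,\\
\mathsf E[\sqrt{W_{k+1}}\mid\mathcal F_k]-\sqrt{W_k}&=\rho\sqrt{V_k}-\sqrt{W_k}\ \le\ (1-W_k)^+-(1-\rho),\\
\mathsf E[h(W_{k+1})\mid\mathcal F_k]-h(W_k)&=IV_k+h(V_k)-h(W_k)\ \le\ IV_k+(1-W_k)^+ .
\end{aligned}
$$
All terms are integrable, by induction on $k$. Sum each line over $k<\sigma$ and take expectations, using Lemma 1 in the third:
$$
\mathsf EW_\sigma=B,\qquad (1-\rho)\,\mathsf E\sigma\le B,\qquad \mathsf Eh(W_\sigma)\le\big(I\,J(\sigma)+1\big)B. \tag{5}
$$

For (a), we may assume that $\mathsf ET<\infty$. With $\sigma=T\wedge n$ we get $\gamma\,\mathsf P(T\le n)\le\mathsf EW_\sigma=B\le\mathsf ET$. Let $n\to\infty$.

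For (b), Jensen's inequality gives $B\log B\le\mathsf Eh(W_\sigma)$. So (5) yields
$$
I\,J(\sigma)+1\ \ge\ \log B\ \ge\ \log\big((1-\rho)\,\mathsf E\sigma\big).
$$
Take $\sigma=\tau\wedge n$ and let $n\to\infty$. ∎

These two parts used only that $I=\mathrm{KL}(p\|g)$ is finite.

### Part (c)

We first show that, for every $A$, the function $\log\ell$ is $p_A$-integrable and
$$
\mathsf E_A\log\ell\ge I. \tag{6}
$$
For $0<t\le1$, let
$$
q_t=\frac{h\big((1-t)\ell+tr_A\big)-h(\ell)}t .
$$
Minimality of $\alpha$ gives $\mathsf Eq_t\ge0$. By convexity, as $t\downarrow0$ the functions $q_t$ decrease from the integrable function $q_1$ to
$$
q_0=r_A\log\ell-h(\ell)+r_A-\ell ,
$$
where $0\log0=0$. By monotone convergence, $q_0$ is integrable and $\mathsf Eq_0\ge0$. Since $\mathsf Er_A=\mathsf E\ell=1$, this is (6).

Now define
$$
Z_k=\log\ell_k,\qquad R_n=Z_1+\dots+Z_n,\qquad N_y=\inf\{n\ge0:R_n\ge y\}.
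$$
Since $W_n\ge e^{R_n}$ for $n\ge1$, and $b>0$, we have $T\le N_b$.

Let $I_c=\min_A\mathsf E_A\min(\log\ell,c)$. By (6), $\lim_{c\to\infty}I_c\ge I$. Take $y>0$ and $c>0$ with $I_c>0$. The event $\{k\le N_y\}$ lies in $\mathcal F_{k-1}$, so for every path $S$ and every $n\ge1$,
$$
I_c\,\mathsf E_0^S(N_y\wedge n)\ \le\ \mathsf E_0^S\sum_{k=1}^{N_y\wedge n}\min(Z_k,c)\ \le\ y+c .
$$
The second inequality holds because the last summand is at most $c$ and the earlier ones total less than $y$. Hence
$$
\sup_S\mathsf E_0^SN_y\le\frac{y+c}{I_c}. \tag{7}
$$
Take $y=b$ and $c=\sqrt b$. By (2), $J(T)\le(1+o(1))\,b/I$. Together with (a) and (b), this proves (c). ∎

### Part (d)

Fix $c>0$ with $I_c>0$, and let $K=(1+c)/I_c$. After time $N_{y-1}$, the walk $R$ has to climb at most $1$ to reach level $y$. Conditioning at that time and applying (7) to the shifted path gives
$$
\mathsf E_0^S(N_y-N_{y-1})\le K\qquad\text{for every real }y.
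$$

The integer intervals $(N_{b-j-1},N_{b-j}]$, for $j=0,1,\dots$, partition $\{1,\dots,N_b\}$. The event that $k$ lies in the $j$th interval belongs to $\mathcal F_{k-1}$. On that event $R_{k-1}<b-j$, so $(R_k-b)^+\le(Z_k-j)^+$. Therefore
$$
\mathsf E_0^S(R_{N_b}-b)=\mathsf E_0^S\sum_{k=1}^{N_b}(R_k-b)^+\ \le\ K\sum_{j\ge0}\max_A\mathsf E_A(\log\ell-j)^+=:C .
$$
The constant $C$ does not depend on $S$ or $b$. It is finite by the moment condition, since there are finitely many sets $A$ and $\sum_{j\ge0}(z-j)^+\le z^2+|z|$.

By (7), $\mathsf E_0^SN_b<\infty$. The means $\mathsf E_0^S|Z_k|$ are bounded, so we may take expectations term by term in $R_{N_b}=\sum_kZ_k\mathbf 1_{\{k\le N_b\}}$. With (6), this gives
$$
I\,\mathsf E_0^SN_b\le\mathsf E_0^SR_{N_b}\le b+C .
$$
Thus $J(T)\le(\log\gamma+C)/I$. Together with (a) and (b), this proves (d). ∎

**Remark (finite divergences are needed).** Take $L=2$, $m=1$, $g_1=g_2=\mathcal N(0,1)$ and $f_1=\mathcal N(1,1)$, and let $f_2$ be Cauchy. Then $\mathrm{KL}(p\|g)$ is infinite unless all the weight is on sensor 1. For that choice, $\log\ell(x)=x_1-\tfrac12$ satisfies the second-moment condition. But $T$ ignores sensor 2, so an anomaly that stays there gives $J(T)\ge\mathsf ET\ge\gamma$. The tacit finiteness assumption of [1] therefore cannot be dropped from the asymptotic theorem. Theorem 1 does not need it.

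## References

[1] G. Rovatsos, G. V. Moustakides and V. V. Veeravalli, Quickest detection of moving anomalies in sensor networks, arXiv:2007.14475 (2020). Theorem numbers and descriptions of proofs refer to this version.

[2] E. S. Page, Continuous inspection schemes, *Biometrika* 41 (1954), 100–115.

[3] G. Lorden, Procedures for reacting to a change in distribution, *Ann. Math. Statist.* 42 (1971), 1897–1908.

[4] G. V. Moustakides, Optimal stopping times for detecting changes in distributions, *Ann. Statist.* 14 (1986), 1379–1387.

[5] Y. Ritov, Decision theoretic optimality of the CUSUM procedure, *Ann. Statist.* 18 (1990), 1464–1469.

[6] Z. Sun, S. Zou, R. Zhang and Q. Li, Quickest change detection in anonymous heterogeneous sensor networks, *IEEE Trans. Signal Process.* 70 (2022); arXiv:2202.13023.

[7] T. L. Lai, Information bounds and quick detection of parameter changes in stochastic systems, *IEEE Trans. Inform. Theory* 44 (1998), 2917–2929.

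[8] D. V. Lindley, The theory of queues with a single server, *Proc. Cambridge Philos. Soc.* 48 (1952), 277–289.

[9] I. Csiszár, I-divergence geometry of probability distributions and minimization problems, *Ann. Probab.* 3 (1975), 146–158.

[10] G. Lorden, On excess over the boundary, *Ann. Math. Statist.* 41 (1970), 520–527.
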